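# Invariants of Bordism of Free Group Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An action of the free group $F_\mu$ on a closed oriented $n$-manifold is a list of $\mu$ orientation-preserving diffeomorphisms. It bounds if all of them extend over one compact oriented manifold. The resulting bordism groups $\Delta_n(F_\mu)$ were determined by Kreck for $\mu=1$. We determine them for every $\mu$ and every $n\geq3$.

We first prove that an action bounds if and only if the manifold and the $\mu$ mapping tori bound and, for even $n$, the middle rational homology has an invariant Lagrangian. We then analyse the last condition by the method Sheiham used for boundary links: devissage into simple self-dual representations, followed by hermitian Morita equivalence.

For even $n\geq4$ and $\mu\geq2$ the group $\Delta_n(F_\mu)$ is a sum of infinitely many cyclic groups of each of the orders $2$, $4$, $8$ and $\infty$. Order $8$ is impossible for one diffeomorphism. It follows that an action can fail to bound although every diffeomorphism in it bounds.

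## 1. Introduction

When do several diffeomorphisms of a closed manifold extend over one and the same null-bordism? The first aim of this paper is to answer this question in all dimensions $n\geq3$. The second is to compute the bordism group which the question defines. The work falls into two stages: a reduction to algebra, and the computation of a Witt group.

### 1.1. Bordism of Actions

Manifolds are smooth, compact and oriented, but need not be connected. Diffeomorphisms preserve orientation. An action of the free group $F_\mu=\langle z_1,\dots,z_\mu\rangle$ on $M$ is written $(M;f_1,\dots,f_\mu)$, where $z_i$ acts by $f_i$.

**Definition 1.1.** An action on a closed manifold $M$ *bounds* if $M=\partial Y$ for some $Y$ over which every $f_i$ extends as a diffeomorphism. Two actions are *bordant* if their disjoint union bounds after the orientation of one of them is reversed. The bordism classes of actions on closed $n$-manifolds form an abelian group $\Delta_n(F_\mu)$.

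A free group imposes no relations, so each diffeomorphism may be isotoped separately. In particular, isotopic lists are bordant, and extensions can be made products near the boundary, so that bordisms can be glued.

### 1.2. One Diffeomorphism

The problem of computing $\Delta_n(F_1)$ goes back to Browder [Br]. The main even-dimensional invariant, the Witt class of the isometry induced on middle homology, appears in López de Medrano [Lo]. Kreck [K1, K2] solved the problem for $n\geq4$, and Melvin [Me] for $n=3$. Quinn [Q1] gave another treatment, based on the open book decompositions of Winkelnkemper [Wi]. The Witt groups involved were studied by Neumann [Ne]. Surfaces require different methods, due to Bonahon [Bo] and Edmonds and Ewing [EE], and we do not treat them.

### 1.3. Several Diffeomorphisms

The bordism problem makes sense for any discrete group; see Mann and Nariman [MN] for a discussion. We know of no earlier computation for a non-abelian free group. Two difficulties arise.

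The first is geometric. Kreck's theorem supplies a different null-bordism for each generator, and we need a common one. We prove a relative form of the Winkelnkemper–Quinn construction, in which part of the page of the open book is prescribed. The generators can then be handled one after another, each enlarging the page built for its predecessors.

The second is algebraic. One isometry is a module over a principal ideal domain, whereas several isometries form a representation of wild type. Sheiham [Sh] met the same difficulty in passing from knots to boundary links. He used the machinery of Quebbemann, Scharlau and Schulte [QSS] to split a Witt group of representations into Witt groups of division algebras. He then constructed integral simple representations with prescribed endomorphism rings. His memoir does not concern group actions, but we follow both of these steps, with representations of $F_\mu$ in place of those of his quiver.

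## 2. Main Results

Write $\Omega_n$ for the oriented bordism group and $\widehat\Omega_n$ for its subgroup of classes of signature zero. Let $T(f)$ be the mapping torus of $f$.

**Theorem 2.1** (Kreck, Melvin). *If $n\geq3$ is odd, then $(M;f)\mapsto([M],[T(f)])$ is an isomorphism $\Delta_n(F_1)\cong\Omega_n\oplus\widehat\Omega_{n+1}$. If $n\geq4$ is even, then*
$$\Delta_n(F_1)\cong\mathbb Z^{\oplus\infty}\oplus(\mathbb Z/2)^{\oplus\infty}\oplus(\mathbb Z/4)^{\oplus\infty}.$$

We shall deduce the following from Theorem B below.

**Theorem A.** *Let $\mu\geq2$. If $n\geq3$ is odd, then $\Delta_n(F_\mu)\cong\Omega_n\oplus\widehat\Omega_{n+1}^{\,\oplus\mu}$. If $n\geq4$ is even, then*
$$\Delta_n(F_\mu)\cong\mathbb Z^{\oplus\infty}\oplus(\mathbb Z/2)^{\oplus\infty}\oplus(\mathbb Z/4)^{\oplus\infty}\oplus(\mathbb Z/8)^{\oplus\infty}.$$

**Corollary 2.2.** *In every even dimension $n\geq4$ there is an action of $F_2$ which does not bound, although the diffeomorphism given by each element of $F_2$ bounds.*

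*Proof.* Let $x\in\Delta_n(F_2)$ have order $8$. By Theorem 2.1, the non-zero class $4x$ pulls back to zero under every homomorphism $F_1\to F_2$. ∎

### 2.1. Defining Invariants

The classes $[M]\in\Omega_n$ and $[T(f_i)]\in\Omega_{n+1}$ are bordism invariants of an action.

Let $\epsilon=\pm1$. An *$F_\mu$-lattice* is a finitely generated free abelian group with a unimodular $\epsilon$-symmetric form and an action of $F_\mu$ by isometries. A *Lagrangian* is a subgroup equal to its orthogonal complement. The Witt group $W^\epsilon(F_\mu\text{-}\mathbb Z)$ is the group of $F_\mu$-lattices modulo those having an invariant Lagrangian. Rational coefficients give a group $W^\epsilon(F_\mu\text{-}\mathbb Q)$ in the same way.

If $n=2k$ and $\epsilon=(-1)^k$, the intersection form makes $H_k(M)/\text{torsion}$ an $F_\mu$-lattice. If the action extends over $Y$, the kernel of $H_k(M;\mathbb Q)\to H_k(Y;\mathbb Q)$ is an invariant Lagrangian. We therefore have a homomorphism
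$$I:\Delta_{2k}(F_\mu)\to W^\epsilon(F_\mu\text{-}\mathbb Z).$$

**Theorem B.** *Let $n\geq3$ and $\mu\geq1$. An action $(M^n;f_1,\dots,f_\mu)$ bounds if and only if*

1. *$[M]=0$ in $\Omega_n$;*
2. *$[T(f_i)]=0$ in $\Omega_{n+1}$ for each $i$;*
3. *when $n=2k$, the invariant $I$ vanishes. Equivalently, $H_k(M;\mathbb Q)$ has a Lagrangian which is invariant under all the $f_i$.*

Conditions 1 and 2 are decided by characteristic numbers. By Theorem 3.1 below, condition 3 splits into conditions in Witt groups of finite-dimensional division $\mathbb Q$-algebras, for which complete invariants are listed in [Sh, Chapter 11].

The mapping classes which extend over a given $Y$ form a subgroup. Theorem B thus also determines when a finitely generated group of mapping classes extends over a single null-bordism.

### 2.2. Section Summaries

Section 3 collects the results we quote. Section 4 proves Theorem B for odd $n$. That case follows quickly from a theorem of Kreck and may be known to experts.

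Sections 5–7 prove the even case. Section 5 simplifies the manifold below the middle dimension, section 6 studies a Seifert form, and section 7 constructs the common bordism. Section 8 realizes Witt classes and constructs simple lattices, and section 9 proves Theorem A.

## 3. Preliminaries

### 3.1. Witt Groups

The next theorem is the case $R=\mathbb Z[F_\mu]$, $\bar z_i=z_i^{-1}$, of results proved in [Sh, Chapters 4, 5, 7 and 11] for an arbitrary ring with involution $R$.

**Theorem 3.1** (Sheiham, following Quebbemann–Scharlau–Schulte).

*(i) The map $W^\epsilon(F_\mu\text{-}\mathbb Z)\to W^\epsilon(F_\mu\text{-}\mathbb Q)$ is injective. A rational form whose Witt class is zero has an invariant Lagrangian.*

*(ii) Choose an invariant non-singular $\epsilon$-symmetric form $b_S$ on each simple rational representation $S$ which admits one, and give $\operatorname{End}(S)$ the adjoint involution. There is an isomorphism*
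$$W^\epsilon(F_\mu\text{-}\mathbb Q)\cong\bigoplus_S W^1(\operatorname{End}(S)),$$
*summed over isomorphism classes, which carries $(S,b_S)$ to $\pm\langle1\rangle$ in the summand indexed by $S$.*

*(iii) The signatures define a homomorphism from $W^\epsilon(F_\mu\text{-}\mathbb Q)$ to a free abelian group, and its kernel is annihilated by $8$.*

Part (i) gives the equivalence asserted in condition 3 of Theorem B.

### 3.2. Surgery

Call a manifold *$j$-full* if the map to $BSO$ classifying its stable tangent bundle is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$. A $2$-full manifold is connected and simply connected. We use five standard results.

**(P1)** [W4, Theorem 1.2]. If $2j\leq m$, an $m$-manifold can be made $j$-full by interior surgeries whose trace has handles of index at most $j$.

**(P2)** The Whitney trick [Mi]. Work in a simply connected $2j$-manifold, $j\geq3$. Take finitely many maps of $j$-spheres, or of $j$-discs whose boundaries are disjointly embedded in the boundary of the manifold. If distinct members have intersection number zero, the family is homotopic, relative to the boundary, to disjoint embeddings. A subfamily which is already disjointly embedded need not be moved.

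**(P3)** A simply connected $h$-cobordism of dimension at least $6$ is a product. If its ends have boundary, a given product structure on its side extends [Sm]. A simply connected $5$-dimensional $h$-cobordism between closed manifolds becomes a product after summing, along an arc, with enough copies of $S^2\times S^2\times[0,1]$ [Q2].

**(P4)** [K3, Theorem 2, with $B=BSO$]. Let $Y$ be a $k$-full $2k$-manifold, $k\geq2$, and let $f$ be a diffeomorphism of $\partial Y$. If $Y\cup_f-Y$ is null-bordant, then $f$ extends to a diffeomorphism of $Y\#\,r(S^k\times S^k)$ for some $r$.

**(P5)** [W2, W3]. If $a,b\geq2$, every isometry of the intersection form of $a\,\mathbb{CP}^2\#\,b\,\overline{\mathbb{CP}}{}^2$ is induced by a diffeomorphism. An isometry between the forms of two closed simply connected $4$-manifolds, extended by the identity, is induced by a diffeomorphism after enough copies of $S^2\times S^2$ are added.

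A diffeomorphism of a connected manifold can be isotoped to fix a disc, and then extends by the identity over a connected sum. The same holds for boundary connected sums along an invariant boundary component. In particular, an action on a connected $M^{2k}$ is bordant to its extension over $M\#(S^k\times S^k)$.

## 4. Odd Dimensions

*Proof of Theorem B for $n=2k-1$.* The conditions are necessary by section 2.1, so suppose that they hold. By (P1), $M$ bounds a $k$-full manifold $Y$.

Attach $Y\times[0,1]$ to $T(f_i)\times[0,1]$ along a thickened fibre in $T(f_i)\times1$. This gives a bordism between $T(f_i)$ and $Y\cup_{f_i}-Y$, up to orientation, so the latter manifold is null-bordant. By (P4), $f_i$ extends over $Y\#\,r(S^k\times S^k)$ for all sufficiently large $r$. One value of $r$ serves for every $i$. ∎

## 5. Below the Middle Dimension

From here to the end of section 7, $M$ is closed of dimension $2k$, with $k\geq2$.

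Suppose $X$ is obtained from $M\times[0,1]$ by attaching handles of index at most $k$ to $M\times1$. Seen from its upper boundary $\partial_+X$, the handles have index at least $k+1$. Hence $X$ is $k$-full if and only if $\partial_+X$ is. Write $X^{(a)}$ for the boundary connected sum of $X$ with $a$ copies of $S^k\times D^{k+1}$, formed along $\partial_+X$.

**Lemma 5.1.** *Let $X_0$ and $X_1$ be two $k$-full manifolds of this kind. For some $a$ and $b$ there is a diffeomorphism $X_0^{(a)}\to X_1^{(b)}$ which is the identity on $M=M\times0$.*

*Proof.* Choose classifying maps $\nu_j:X_j\to BSO$ which agree on $M$. The pair $(X_0,M)$ has relative dimension at most $k$, and $\nu_1$ is $k$-connected. So there is a map $g:X_0\to X_1$, equal to the identity on $M$, with $\nu_1g\simeq\nu_0$ relative to $M$. It is bijective on $\pi_i$ for $i<k$.

Replace $X_0$ by $X_0^{(a)}$, and send the new spheres to generators of the kernel of $\pi_k(X_1)\to\pi_k(BSO)$. Now $g$ is $k$-connected, and still $\nu_1g\simeq\nu_0$.

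The map $H_k(X_0,M)\to H_k(X_1,M)$ is a surjection of free abelian groups. Its kernel $A\cong\mathbb Z^b$ is a summand of $H_k(X_0,M)$, and hence of the cellular chain group $C_k(X_0,M)$. Choose a retraction $c:C_k(X_0,M)\to A$. Replace $X_1$ by $X_1^{(b)}$, and alter $g$ on each $k$-cell $e$ by adding the combination $c(e)$ of the $b$ new spheres. This makes $g$ a homology equivalence, and hence a homotopy equivalence. The new spheres are trivial in $BSO$, so the relation $\nu_1g\simeq\nu_0$ persists.

The resulting stable isomorphism of tangent bundles destabilizes, since the relative dimension is at most $k$. By immersion theory [Ph], $g$ is homotopic relative to a collar of $M$ to an immersion. The cores of the handles have dimension at most $k$ in a $(2k+1)$-manifold, so general position embeds them. Shrinking $X_0$ towards the collar and the cores, we obtain an embedding $X_0\subset X_1$ which is a homotopy equivalence.

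The region between $\partial_+X_0$ and $\partial_+X_1$ is simply connected by van Kampen's theorem, and is an $h$-cobordism by excision. If $k\geq3$ it is a product by (P3). If $k=2$, increasing $a$ and $b$ by one sums it with $S^2\times S^2\times[0,1]$, so it becomes a product after finitely many such steps. ∎

**Proposition 5.2.** *Every action on $M$ is bordant to an action on a $k$-full manifold.*

*Proof.* Let $X$ be the trace provided by (P1). Apply Lemma 5.1 to $X$ and to a second copy of $X$ whose lower boundary is identified with $M$ through $f_i$. The Euler characteristic forces $a=b$. Thus $f_i$ extends over $X^{(a)}$ for all sufficiently large $a$, and one value of $a$ serves for every $i$. The upper boundary of $X^{(a)}$ is $k$-full. ∎

Let $J$ be the kernel of $H_k(M;\mathbb Q)\to H_k(BSO;\mathbb Q)$.

**Lemma 5.3.** *An action satisfying the conditions of Theorem B is bordant to an action on a $k$-full manifold $M$ which has an invariant Lagrangian $L\subset H_k(M;\mathbb Q)$ with*
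$$J^\perp\subset L\subset J.$$
*If $k=2$, one can also arrange that a basis of $L\cap H_2(M)$ is represented by a family $\mathcal S$ of disjoint embedded spheres with trivial normal bundles.*

*Proof.* The conditions are bordism invariant, so we may assume $M$ is $k$-full. Let $L_0$ be an invariant Lagrangian. The invariant subspace $J^\perp$ is Poincaré dual to the space of rational characteristic classes of degree $k$. The Pontryagin numbers of $M$ vanish, so $J^\perp\subset J$. Put $L=J^\perp+(L_0\cap J)$. Then $L^\perp=J\cap(L_0+J^\perp)=L$.

Suppose $k=2$, so that $J=H_2(M;\mathbb Q)$. Choose a basis $e_i$ of $L\cap H_2(M)$ and classes $e_i'$ with $e_i\cdot e'_j=\delta_{ij}$. By adding combinations of the $e_i$, arrange that the $e_i'$ are mutually orthogonal with squares $0$ or $1$. The form of $M$ is then isometric to that of a connected sum of $S^2$-bundles over $S^2$, with the $e_i$ corresponding to the fibres.

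By (P5) this isometry is induced by a diffeomorphism after copies of $S^2\times S^2$ are added. Extend the action by the identity over these copies, and add their fibre classes to $L$. The fibres form the family $\mathcal S$. ∎

## 6. The Seifert Form of a Null-Bordism

Fix $M$ and $L$ as in Lemma 5.3. Let $f$ be a diffeomorphism of $M$ such that $f_*L=L$ and $T(f)$ bounds. We write
$$T(f)=M\times\mathbb R\,/\,(p,t+6)\sim(f(p),t),\qquad M_t=M\times\{t\},\qquad M=M_0.$$
Let $Z$ be a $(k+1)$-full manifold with boundary $T(f)$. Such manifolds exist by (P1). For odd $k$ they exist with any prescribed signature, since one can add copies of $\pm\mathbb{CP}^{k+1}$ before performing surgery.

### 6.1. The Form

Each pair $(Z,M_t)$ is $k$-connected. The boundary of $Z$ is the union of a thickening of $M_0$ and a thickening of $M_1$. Lefschetz duality therefore shows that $H_*(Z,M)$ is concentrated in degree $k+1$, that
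$$E=H_{k+1}(Z,M)\cong\pi_{k+1}(Z,M)$$
is free abelian, and that intersection pairs $E$ perfectly with $H_{k+1}(Z,M_1)$.

Sliding the boundary of $y\in E$ in the $t$-direction gives a class $y_t\in H_{k+1}(Z,M_t)$. Define
$$\lambda(x,y)=x\cdot y_1,\qquad \tau(y)=y_6\in E,\qquad \eta=(-1)^{k+1}.$$
The form $\lambda$ is unimodular, and $\partial\tau=f_*\partial$. Since $H_k(Z)\cong H_k(BSO)$, the image of $\partial:E_{\mathbb Q}\to H_k(M;\mathbb Q)$ is $J$.

**Lemma 6.1.** *For all $x,y\in E$,*
$$\eta\,\lambda(\tau y-y,x)=\lambda(x,y)-\eta\,\lambda(y,x)=\pm\,\partial x\cdot\partial y.$$

*Proof.* Sliding both classes gives $x\cdot y_{-1}=x_1\cdot y=\eta\,\lambda(y,x)$. The classes $y_1$ and $y_{-1}$ differ by $\partial y\times[-1,1]$, which gives the second equality. The number $x\cdot y_t$ is constant for $0<t<6$, so
$$\lambda(x,y)=x\cdot y_5=x\cdot(\tau y)_{-1}=\eta\,\lambda(\tau y,x).$$
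This gives the first. ∎

### 6.2. Lagrangians

Put $V=\partial^{-1}(L)\subset E_{\mathbb Q}$. By Lemma 6.1, $\lambda$ is $\eta$-symmetric on $V$.

**Lemma 6.2.** *The subspace $V_0=(\tau-1)V$ lies in $V$, and is both the left and the right annihilator of $V$ in $E_{\mathbb Q}$. The induced form on $V/V_0$ is non-singular and contains a unimodular lattice of full rank.*

*Proof.* We have $V_0\subset V$ because $L$ is invariant. Lemma 6.1 gives $\lambda(V_0,V)=0$, and symmetry on $V$ gives $\lambda(V,V_0)=0$. By the same lemma the kernel of $\tau-1$ is $\partial^{-1}(J^\perp)$, which lies in $V$. Hence
$$\dim V_0=\dim L/J^\perp=\dim J/L=\dim E_{\mathbb Q}/V,$$
so $V_0$ is the whole annihilator on either side. Likewise $V$ is the annihilator of $V_0$.

A homomorphism $(V\cap E)/(V_0\cap E)\to\mathbb Z$ extends to $E$, and so equals $\lambda(x,-)$ for some $x\in E$. This $x$ annihilates $V_0$, and therefore lies in $V$. Thus the lattice $(V\cap E)/(V_0\cap E)$ is unimodular. ∎

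**Lemma 6.3.** *If $k$ is odd, then $\operatorname{sign}(V/V_0)-\operatorname{sign}(Z)$ does not depend on $Z$.*

*Proof.* Let $R\subset V$ be the image of $H_{k+1}(Z;\mathbb Q)$, and let $R'$ be its orthogonal complement in $V$. For any subspace of a symmetric form, singular or not, we have
$$\operatorname{sign}V=\operatorname{sign}R+\operatorname{sign}R'.$$
Here $\operatorname{sign}V=\operatorname{sign}(V/V_0)$ and $\operatorname{sign}R=\operatorname{sign}Z$.

By duality, a class in $E_{\mathbb Q}$ is orthogonal to $R$ exactly when it vanishes in $H_{k+1}(Z,\partial Z;\mathbb Q)$. So $R'$ is the image of
$$\{x\in H_{k+1}(T(f),M;\mathbb Q):\partial x\in L\}.$$
The pull-back of $\lambda$ to this space can be computed in a collar of $\partial Z$. Hence $\operatorname{sign}R'$ is independent of $Z$. ∎

Call $Z$ *balanced* if $k$ is even, or if $k$ is odd and $\operatorname{sign}(V/V_0)=0$. By Lemma 6.3 balanced manifolds exist, and they remain balanced under connected sum with $S^{k+1}\times S^{k+1}$.

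**Proposition 6.4.** *Let $Z$ be balanced. Suppose $u_1,\dots,u_r\in V\cap E$ form a basis of a summand of $E$ on which $\lambda$ vanishes. Then they extend to a basis $u_1,\dots,u_s$ of a summand $U$ of $E$ such that*
$$U\subset V,\qquad \lambda(U,U)=0,\qquad \operatorname{rank}U=\tfrac12\operatorname{rank}E.$$

*Proof.* The rational form $V/V_0$ is hyperbolic. For even $k$ this holds because it is skew-symmetric. For odd $k$ it holds because it comes from a unimodular lattice of signature zero [MH, Chapter II].

The images of the $u_a$ span an isotropic subspace, which therefore lies in a Lagrangian of $V/V_0$. The preimage of this Lagrangian in $V$ has dimension
$$\dim V_0+\tfrac12(\dim E_{\mathbb Q}-2\dim V_0)=\tfrac12\dim E_{\mathbb Q}.$$
Let $U$ be its intersection with $E$. The span of $u_1,\dots,u_r$ is a summand of $E$, and hence of $U$. ∎

## 7. Extending over a Trace

### 7.1. Prescribing Part of the Page

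A *framed link* $\mathcal L$ is a finite family of disjoint embeddings $S^k\times D^k\to M$; we allow the factor $D^k$ to be shrunk. Its *trace* $P(\mathcal L)$ is obtained from $M\times[0,1]$ by attaching a $(k+1)$-handle along each member. Call $\mathcal L$ *admissible* if its spheres represent classes in $L$ and, when $k=2$, it is disjoint from $\mathcal S$.

**Proposition 7.1.** *Let $f$ be as in section 6. Every admissible framed link $\mathcal L$ is contained in an admissible framed link $\mathcal L'$ with the following property: $f$ extends to a diffeomorphism of $P(\mathcal L')$ which is the identity on the upper boundary.*

*Proof.* Let $Z$ be balanced. The vector field $\partial/\partial t$ is normal to $M$ in $\partial Z$. Together with it, the framing of a sphere of $\mathcal L$ gives a normal framing of that sphere in $\partial Z$.

*Step 1: discs for $\mathcal L$.* Each sphere of $\mathcal L$ is trivial in $\pi_k(BSO)\cong\pi_k(Z)$, so it bounds an immersed disc $D_a$ in $Z$. The obstruction to extending its framing over $D_a$ lies in $\pi_k(SO(k+1))$.

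Since $\pi_{k+1}(Z)\to\pi_{k+1}(BSO)$ is onto, we can make the obstruction stably trivial by tubing $D_a$ to an immersed sphere. The kernel of stabilization is generated by the tangent bundle of $S^{k+1}$. Inserting a local double point changes the obstruction by this generator, with either sign. So we may assume that all the framings extend.

We remove the double points by Norman's trick [No]. For each $a$, add a summand $S^{k+1}\times S^{k+1}$ to $Z$, and tube $D_a$ to the first factor. The second factor $G_a$ is a framed sphere which meets $D_a$ once and misses the other discs. Suppose a sheet of some disc, possibly $D_a$ itself, crosses $D_a$. Tube that sheet to a parallel copy of $G_a$, along an arc in $D_a$. This removes the double point and preserves the framings.

We obtain disjoint embedded framed discs, and $Z$ is still $(k+1)$-full and balanced. The classes $u_1,\dots,u_r$ of the discs lie in $V$. The form $\lambda$ vanishes on them, because the discs are disjoint and $\partial/\partial t$ extends over each as a nowhere zero normal field. They form a basis of a summand of $E$, because the $G_a$ are dual to them.

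*Step 2: further spheres.* Extend these classes to a basis $u_1,\dots,u_s$ of $U$, as in Proposition 6.4. We represent the elements $\partial u_a\in\pi_k(M)$, for $a>r$, by embedded spheres disjoint from each other and from $\mathcal L$.

If $k\geq3$ this is possible by (P2), since all the homology classes lie in $L$. If $k=2$, then $\pi_2(M)=H_2(M)$. We form the spheres by tubing together parallel copies of members of $\mathcal S$, along arcs which avoid all the other spheres. The zero class is represented by a small sphere. The new spheres miss $\mathcal S$.

*Step 3: further discs.* The new spheres bound discs in $Z$ representing the $u_a$. When two discs have disjoint boundaries in $M$, their intersection number is given by $\lambda$, which vanishes on $U$. By (P2), applied in dimension $2k+2\geq6$, all $s$ discs can be taken disjoint and embedded.

The obstruction to extending $\partial/\partial t$ to a nowhere zero normal field on a new disc is $\pm\lambda(u_a,u_a)=0$. Choose an extension, and trivialize the complementary normal $k$-plane bundle. This frames the boundary sphere in $M$, and defines an admissible framed link $\mathcal L'\supset\mathcal L$.

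After reparametrizing the circle, we have disjoint embeddings
$$h_a:D^{k+1}\times D^k\times[-1,1]\to Z\qquad(1\leq a\leq s).$$
On $S^k\times D^k\times[-1,1]$, each $h_a$ is the product of a member of $\mathcal L'$ with the identity of $[-1,1]$.

*Step 4: the complement is a product.* Let $C$ be the closure of the complement of the images of the $h_a$. Let $M'$ be the result of surgery on $\mathcal L'$. Put
$$P^+=(M\times[1,2])\cup\bigcup_ah_a(D^{k+1}\times D^k\times\{1\}),$$
$$P^-=(M\times[-2,-1])\cup\bigcup_ah_a(D^{k+1}\times D^k\times\{-1\}).$$
Both are copies of $P(\mathcal L')$, and
$$\partial C=P^+\cup(M'\times[-1,1])\cup P^-\cup(M\times[2,4]).$$
The manifolds $P^\pm$ are simply connected. So is $C$, because the discs have codimension $k+1\geq3$.

By excision, $H_*(Z,C)$ is $\mathbb Z^s$, concentrated in degree $k+1$. The sequence of the triple $(Z,C,M_1)$ reads
$$0\to H_{k+1}(C,M_1)\to E\to\mathbb Z^s\to H_k(C,M_1)\to0,$$
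and the other groups $H_j(C,M_1)$ vanish. Up to sign, the middle map sends $y$ to $(\lambda(u_a,y))_a$. It is onto, since $\lambda$ is unimodular and $U$ is a summand. Its kernel is $U$, since $U$ is an isotropic summand of half rank.

Thus $H_*(C,M_1)$ is concentrated in degree $k+1$, where the cores of the handles of $P^+$ form a basis. It follows that $H_*(C,P^+)=0$, and by duality $H_*(C,P^-)=0$.

By (P3), the product structures on $M'\times[-1,1]$ and $M\times[2,4]$ extend over $C$. We obtain a diffeomorphism $P^+\to P^-$. It is the identity on $M'$. On $M$ it is $f$, because $(p,4)\sim(f(p),-2)$. ∎

### 7.2. Proof of Theorem B for $n=2k$

The conditions are necessary by section 2.1. Suppose that they hold, and choose $M$ and $L$ as in Lemma 5.3. The one Lagrangian $L$ is invariant under every $f_i$, so Proposition 7.1 applies to all the generators with the same notion of admissibility. Starting from the empty link, we obtain admissible framed links
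$$\mathcal L_1\subset\mathcal L_2\subset\dots\subset\mathcal L_\mu$$
such that $f_i$ extends over $P(\mathcal L_i)$ and is the identity on its upper boundary.

The trace $P(\mathcal L_\mu)$ is obtained from $P(\mathcal L_i)$ by attaching handles to that upper boundary. So $f_i$ extends further, by the identity, over $P(\mathcal L_\mu)$. The given action is therefore bordant to the trivial action on the upper boundary of $P(\mathcal L_\mu)$. That manifold is bordant to $M$, so it bounds, and the trivial action on it bounds too. ∎

## 8. Realizing Witt Classes

### 8.1. All Lattices Occur

**Lemma 8.1.** *For $k\geq2$, the map $I:\Delta_{2k}(F_\mu)\to W^\epsilon(F_\mu\text{-}\mathbb Z)$ is onto.*

*Proof.* Suppose $k$ is odd. A skew-symmetric unimodular lattice is the first homology of a closed surface, and each of its isometries is induced by a diffeomorphism. Choose one diffeomorphism for each generator. The product with $\mathbb{CP}^{k-1}$ has the given lattice as its middle homology.

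Suppose $k$ is even. Add $\langle1,1,-1,-1\rangle$ with trivial action, which does not change the Witt class. The lattice is now odd and indefinite, and hence diagonal. By (P5) the action is induced by diffeomorphisms of $a\,\mathbb{CP}^2\#\,b\,\overline{\mathbb{CP}}{}^2$. Taking the product with $\mathbb{CP}^{k-2}$ adds at most a hyperbolic plane with trivial action to the middle homology. ∎

### 8.2. Number Fields with Trivial Involution Occur

**Example 8.2** (one generator). A simple rational representation of $F_1$ is a field $\mathbb Q[z^{\pm1}]/(p)$. If it is self-dual, the involution $z\mapsto z^{-1}$ on this field is non-trivial unless $p=z\pm1$. So $\mathbb Q$ is the only field with trivial involution which occurs in Theorem 3.1(ii) when $\mu=1$.

For $\mu\geq2$ more fields occur. As in [Sh, Chapter 12], we use
$$K=\mathbb Q,\quad\mathbb Q(\sqrt{-1}),\quad\mathbb Q(\sqrt{-3}),\quad\mathbb Q(\sqrt{-7}).$$
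It is shown there that $\langle1\rangle\in W^1(K)$ has order $\infty$, $2$, $4$ and $8$ respectively. The representations constructed there do not come from group actions, so we need new ones.

**Proposition 8.3.** *Let $\mu\geq2$ and $\epsilon=\pm1$, and let $K$ be one of these fields. There are $\epsilon$-symmetric $F_\mu$-lattices $S_{K,m}$, for $m\geq1$, whose rationalizations are simple and pairwise non-isomorphic. Each rationalization has endomorphism ring $K$ with trivial adjoint involution. The underlying form of each $S_{K,m}$ has a Lagrangian.*

*Proof.* If $K=\mathbb Q(\omega)$ with $\omega=\sqrt{-d}$, put $A=\mathbb Z[\omega]$ and $\ell(x+y\omega)=y$. If $K=\mathbb Q$, put $A=\mathbb Z$, $\omega=0$ and $\ell=\mathrm{id}$. In either case $(x,y)\mapsto\ell(xy)$ is a unimodular form on $A$. Put $\alpha=m+\omega$, and let $z_3,\dots,z_\mu$ act trivially throughout.

For $\epsilon=-1$, let $S_{K,m}$ be $A^2$, with the form $\ell(\det(x,y))$ and the action
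$$z_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad z_2\mapsto\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}.$$
The $\mathbb Q$-algebra generated by $z_1^{12}$ and $z_2^{12}$ contains the elementary matrices $e_{12}$ and $\alpha e_{21}$. It therefore contains $\alpha e_{11}$ and $\alpha e_{22}$. Since $\alpha\ne0$ generates $K$, this algebra is $M_2(K)$.

For $\epsilon=1$, tensor the preceding lattice with $\mathbb Z^2$, which carries the determinant form and the action
$$z_1\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad z_2\mapsto\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
These two matrices have orders $4$ and $3$, and they generate $M_2(\mathbb Q)$. On the tensor product, $z_1^{12}$ and $z_2^{12}$ generate $M_2(K)\otimes1$. Hence $z_1$ and $z_2$ generate $M_2(K)\otimes M_2(\mathbb Q)=M_4(K)$.

In both cases the rational representation is therefore simple, with endomorphism ring $K$. Multiplication by an element of $K$ is self-adjoint, so the involution is trivial. The rational trace of $z_1^{12}z_2^{12}$ is a non-zero multiple of $2+144m$, the factor being independent of $m$. Distinct values of $m$ thus give distinct characters. Finally, the first copy of $A$ in $A^2$, tensored with $\mathbb Z^2$ when $\epsilon=1$, is a Lagrangian of the underlying form. ∎

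## 9. Computation of $\Delta_n(F_\mu)$ up to Isomorphism

*Proof of Theorem A.* Suppose $n$ is odd. By Theorem B, the invariants embed $\Delta_n(F_\mu)$ in $\Omega_n\oplus\widehat\Omega_{n+1}^{\,\oplus\mu}$. Trivial actions realize the first summand. Theorem 2.1 realizes the $i$th of the other summands, by actions in which only $z_i$ acts non-trivially; the remaining mapping tori are products $M\times S^1$, which bound.

Now let $n=2k\geq4$. Theorem B gives an embedding
$$\Delta_n(F_\mu)\hookrightarrow\Omega_n\oplus\Omega_{n+1}^{\oplus\mu}\oplus W^\epsilon(F_\mu\text{-}\mathbb Z).$$
The group $\Omega_n$ is a finite sum of copies of $\mathbb Z$ and $\mathbb Z/2$, and $\Omega_{n+1}$ is a finite sum of copies of $\mathbb Z/2$ [W1]. By Theorem 3.1(i) and (iii), $\Delta_n(F_\mu)$ is thus a countable group which maps to a free abelian group with kernel annihilated by $8$.

Subgroups of free abelian groups are free, and abelian groups of bounded exponent are sums of cyclic groups [Fu]. Hence $\Delta_n(F_\mu)$, and each of its subgroups, is a direct sum of cyclic groups with orders among $2$, $4$, $8$ and $\infty$. It remains to split off infinitely many of each order.

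Let $G_K\subset W^1(K)$ be the subgroup generated by $\langle1\rangle$. It is a retract of $W^1(K)$. For $K=\mathbb Q$ the signature provides a retraction. For the other three fields, the order of the unit $\langle1\rangle$ annihilates the ring $W^1(K)$, and an element of maximal order in an abelian group of bounded exponent generates a summand.

Compose $I$ with the isomorphism of Theorem 3.1(ii), project to the summands indexed by the $S_{K,m}$, and apply these retractions. The result is a homomorphism
$$\psi:\Delta_n(F_\mu)\to\bigoplus_{K,m}G_K.$$

By Lemma 8.1, choose an action with Witt class $[S_{K,m}]$. Subtract from it the trivial action on the same manifold, and call the result $x_{K,m}$. The subtraction does not change the Witt class, because the underlying form of $S_{K,m}$ has a Lagrangian. So $\psi(x_{K,m})$ generates the summand indexed by $(K,m)$.

Suppose $G_K$ is finite. The class $x_{K,m}$ has image zero in $\Omega_n$, and its mapping tori are annihilated by $2$. By Theorem 3.1(i) and (ii), its Witt class has order $|G_K|$. Theorem B now gives $|G_K|\,x_{K,m}=0$.

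The elements $x_{K,m}$ therefore define a section of $\psi$. Hence
$$\bigoplus_{K,m}G_K\cong\mathbb Z^{\oplus\infty}\oplus(\mathbb Z/2)^{\oplus\infty}\oplus(\mathbb Z/4)^{\oplus\infty}\oplus(\mathbb Z/8)^{\oplus\infty}$$
is a direct summand of $\Delta_n(F_\mu)$. Its complement is a countable sum of cyclic groups of the same orders, and the theorem follows. ∎

**Example 9.1.** Let $\Sigma$ be the closed surface of genus two, and put $A=\mathbb Z[\sqrt{-7}]$. Identify $H_1(\Sigma)$ with $A^2$, equipped with the form of Proposition 8.3. Choose diffeomorphisms $f_1$ and $f_2$ of $\Sigma$ which induce
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\1+\sqrt{-7}&1\end{pmatrix}.$$
The manifold $\Sigma\times\mathbb{CP}^2$ bounds, so the action $(\Sigma\times\mathbb{CP}^2;f_1\times\mathrm{id},f_2\times\mathrm{id})$ has order $8$ in $\Delta_6(F_2)$. Four copies of it give an action as in Corollary 2.2.
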